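\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate,hyperref}

\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\ov}{\overline}
\newcommand{\bmat}{\left[\begin{matrix}}
\newcommand{\emat}{\end{matrix}\right]}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
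\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[An exact criterion for Saito-Kurokawa limits]{An exact criterion for limits of Galois representations to be of Saito-Kurokawa type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

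\begin{abstract}
Consider irreducible essentially self-dual representations $\sigma_k:G_{\bfQ}\to\GL_4(\ov{\bfQ}_p)$ which are crystalline and Siegel-ordinary of parallel weight $k$, have reduction $1\oplus\rho\oplus\chi$, and converge as $k$ tends $p$-adically to $2$. Berger and Klosin showed that the limit is not $1\oplus\rho_g\oplus\epsilon$, with $g$ a newform of weight 2, when $L(g,1)L_p(g,2)\neq0$. We remove the hypothesis on the central value $L(g,1)$ and determine exactly which $g$ occur: $1\oplus\rho_g\oplus\epsilon$ is such a limit, for some finite set of ramified primes, if and only if the Selmer group of $\rho_g(-1)$ is non-zero. At minimal level we prove that the limit is irreducible as soon as, for each relevant $g$, one of the two $L$-values is non-zero.
\end{abstract}
\maketitle

\section{Introduction}

Abelian surfaces with a rational point of order $p$ lead to Galois representations with reduction $1\oplus\rho\oplus\chi$, where $\rho$ is two-dimensional and $\chi$ is the reduction of the $p$-adic cyclotomic character $\epsilon$. Saito-Kurokawa lifts have reductions of the same shape. Following their work \cite{BK20} on the Paramodular Conjecture for such surfaces, Berger and Klosin proposed in \cite{BK21} to take Siegel modular forms of large weight $k$ which are congruent to these lifts and to let $k$ tend to 2 $p$-adically. For this plan one has to know that the limit $T$ of the traces of the associated irreducible representations $\sigma_k$ is still irreducible.

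There are two ways in which this could fail. The limit could be of \emph{Saito-Kurokawa type}, $T=1+\tr\rho_g+\epsilon$ for a newform $g$ of weight 2, or of \emph{Yoshida type}, a sum of two irreducible pieces of dimension 2. The main theorem of \cite{BK21} (Theorem 3.3 there) excludes the first type if both the central value $L(g,1)$ and the $p$-adic value $L_p(g,2)$ are non-zero for all relevant $g$. These two hypotheses are of different natures. The second is expected to hold always. The first often fails, and it fails whenever $g$ has a holomorphic Saito-Kurokawa lift of paramodular level, since then the root number is $-1$. The Yoshida type is excluded in \cite{BK21} only under assumptions on the limit itself.

In this paper we determine which pseudo-representations of Saito-Kurokawa type occur as limits. Write $V_g$ for the space of $\rho_g$ and $\Sel(V_g(-1))$ for the Greenberg Selmer group governed by $L_p(g,2)$. We prove (Theorems \ref{SK} and \ref{converse}) that
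\[
1+\tr\rho_g+\epsilon\ \text{ is a limit of irreducible }\sigma_k\quad\Longleftrightarrow\quad \Sel(V_g(-1))\neq0 .
\]
Here the $\sigma_k$ are subject to the conditions of Definition \ref{adm}, and are unramified outside some finite set independent of $k$. Thus the hypothesis $L(g,1)\neq0$ can be deleted from the theorem of Berger and Klosin, and the Selmer condition behind the other hypothesis is necessary. We also exclude the Yoshida type by a condition on the level of the $\sigma_k$ alone (Theorem \ref{Y}). At minimal level, which is the paramodular case, the outcome is that $T$ is irreducible unless $L(g,1)$ and $L_p(g,2)$ \emph{both} vanish for one and the same $g$ (Corollary \ref{irr}).

One would like to have no hypothesis at all. We do not achieve this. Our criterion shows that the unconditional exclusion of the Saito-Kurokawa type is equivalent to the vanishing of all the groups $\Sel(V_g(-1))$. That is a non-vanishing statement for $p$-adic regulators of the kind considered in \cite{PR95}, and to our knowledge it is open.

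Let us describe the proofs. The two middle Hodge-Tate weights of $\sigma_k$ differ by one, so the middle block of $\sigma_k$ at $p$ is a twist of a Barsotti-Tate representation however large $k$ is. Being residually reducible, it is ordinary. We then choose a lattice in which the trivial character is the only irreducible residual subrepresentation. Modulo a high power of $p$ it contains a non-split extension of $\rho_g$ or of $\epsilon$ by the trivial character. The second kind splits at $p$ by ordinarity and is ruled out by Herbrand's theorem. The first kind gives a class in $\Sel(V_g(-1))$. For a fixed weight in the Fontaine-Laffaille range this use of class groups goes back to Brown \cite{Br07} and appears in \cite{BK20}. Our lattice argument is a quantitative form of those of Bella\"iche and Chenevier \cite{Be03}, \cite{BC09}.

The central Selmer group has been related to families through Saito-Kurokawa points by Skinner and Urban \cite{SU06}, Berger and Betina \cite{BB22}, and recently by Manji, Th{\o}gersen and Wu \cite{MTW26}. Clare-Hunt \cite{CH26} proves rigidity of certain such points with non-zero central value. Our supplementary statement about $L(g,1)$ at minimal level rests on the same Kummer-theoretic mechanism as these works.

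The converse takes more work. A Selmer class defines a non-split symplectic representation in characteristic zero, and we must deform it in a direction in which the weight moves. A dimension count is not enough, as it cannot exclude components on which the weight stays equal to 2. We use auxiliary primes in the manner of Ramakrishna \cite{Ra02}. His method was extended to reducible residual representations in \cite{HR08}, \cite{Ray18} and \cite{FKP22}. Since we need one set of primes which serves for all $k$, we apply it over a residue field of characteristic zero, with the weight in the role of the uniformizer. The dual Selmer group cannot be killed in the usual way. Instead we let the Selmer class vary, and choose a last prime which cancels the first non-zero obstruction at an isolated point of the parameter space.

The results are stated in section \ref{Irreducibility} and related to Siegel modular forms in section \ref{Siegel}. Sections \ref{SKsec}, \ref{Ysec} and \ref{Csec} contain the proofs.

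\section{Setup}\label{Setup}

Throughout, $p$ is an odd prime, and $E\subset\ov{\bfQ}_p$ is a finite extension of $\bfQ_p$ which we enlarge when convenient. Its ring of integers is $\Oo$, with uniformizer $\varpi$ and residue field $\bfF$. We embed $\ov{\bfQ}$ in $\ov{\bfQ}_p$ and in $\bfC$. For a prime $\ell$ we write $D_\ell\supset I_\ell$ for decomposition and inertia groups and $\Frob_\ell$ for an arithmetic Frobenius. The character $\epsilon$ has Hodge-Tate weight 1, and $\phi_\alpha$ is the unramified character of $D_p$ with $\phi_\alpha(\Frob_p)=\alpha$.

We fix $\rho:G_{\bfQ}\to\GL_2(\bfF)$ as in section 2 of \cite{BK21}. That is, $\rho$ is absolutely irreducible of determinant $\chi$, it is unipotent on $I_\ell$ for all $\ell\neq p$, and
\[
\rho|_{D_p}\cong\bmat\eta^{-1}\chi&*\\&\eta\emat
\]
with $\eta\neq1$ unramified and $\rho|_{I_p}$ non-split. Let $N$ be the product of the primes $\ell\ne p$ at which $\rho$ ramifies. The letter $\Sigma$ denotes any finite set of primes containing the divisors of $Np$. We write $G_\Sigma$ for the corresponding Galois group with restricted ramification and $N_\Sigma$ for the product of the primes in $\Sigma\setminus\{p\}$.

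The image of $\rho$ has order divisible by $p$. So $\rho$ is not induced from a character, and it stays absolutely irreducible over every quadratic field. It is modular by \cite{KW09}, and we may use Theorem 0.2 of \cite{Wi95} (with \cite{TW95}) in the following form.

\begin{thm}[Wiles, Taylor-Wiles]\label{mod}
Let $\tau$ be a finitely ramified lift of $\rho$ with $\det\tau=\epsilon^{m-1}$, $m\geq2$, such that $\tau|_{D_p}$ has an unramified quotient of dimension one. Then $\tau\cong\rho_g$ for a $p$-ordinary newform $g$ of weight $m$ and trivial character.
\end{thm}

For such a $g$ and $\ell\neq p$, the eigenvalues of $\Frob_\ell$ on the coinvariants $(V_g)_{I_\ell}$ have complex absolute value at most $\ell^{(m-1)/2}$, with equality if $\ell$ does not divide the level. Therefore
\begin{equation}\label{unr}
H^1(I_\ell,V_g(j))^{D_\ell}=\big((V_g)_{I_\ell}(j-1)\big)^{D_\ell}=0\qquad\text{for } j\leq 1-m/2 .
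\end{equation}

Let $\mN$ be the set of $p$-ordinary newforms of weight 2 and trivial character with residual representation $\rho$ whose level is not divisible by the square of any prime $\ell\equiv1\pmod p$. Let $\mN_\Sigma$ be the finite subset of forms of level dividing $N_\Sigma^2p$. For $g\in\mN$ there is a line $V_g^+\subset V_g$ on which $D_p$ acts by $\phi_\beta^{-1}\epsilon$, where $\ov{\phi}_\beta=\eta$. In particular $\beta\neq1$. Put $V_g^-=V_g/V_g^+$. For $g\in\mN_\Sigma$ and a representation $X$ of $G_\Sigma$ over $E$ we define
\[
\Sel(V_g\otimes X)=\ker\big(H^1(G_\Sigma,V_g\otimes X)\to H^1(D_p,V_g^-\otimes X)\big).
\]
By \eqref{unr}, $\Sel(V_g)$ and $\Sel(V_g(-1))$ do not depend on $\Sigma$. The isomorphism $V_g^\vee\cong V_g(-1)$ identifies $(V_g^+)^\vee$ with $V_g^-(-1)$. As in \cite{BK21}, $L_p(g,2)$ is the value of the cyclotomic $p$-adic $L$-function of $g$ at the character corresponding to the non-critical point $s=2$.

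\begin{thm}[Kato]\label{Kato}
Let $g\in\mN$.
\begin{enumerate}[(i)]
\item If $L(g,1)\neq0$, then $\Sel(V_g)=0$.
\item If $L_p(g,2)\neq0$, then $\Sel(V_g(-1))=0$.
\item If $f$ is a newform of trivial character and weight $2k-2\geq4$, then the Bloch-Kato Selmer group of $V_f(1-k)$ over $\bfQ$ is zero.
\end{enumerate}
\end{thm}

Parts (i) and (iii) are cases of Theorem 14.2 of \cite{Ka04}. Part (ii) follows by descent from Kato's divisibility in the Main Conjecture (Theorem 17.4 of \cite{Ka04}; see also section 5.1 of \cite{EPW06}). Parts (i) and (ii) are the rational form of Proposition 5.10 of \cite{BK21}, and we use them only to translate our results into statements about $L$-values.

\begin{lemma}\label{chars}
Let $\bfF'$ be a finite extension of $\bfF$.
\begin{enumerate}[(i)]
\item A residually trivial character of $G_\Sigma$ which is unramified at $p$ and at all $\ell\equiv1\pmod p$ is trivial.
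\item A class in $H^1(G_\Sigma,\bfF'(1))$ which is finite flat at $p$ and unramified elsewhere is zero.
\item A non-zero class in $H^1(G_\Sigma,\bfF'(-1))$ which vanishes on $D_p$ is ramified at some $\ell\equiv\pm1\pmod p$.
\item The map $H^1(G_\Sigma,E(-1))\to H^1(D_p,E(-1))$ is an isomorphism, and $H^2(G_\Sigma,E(-1))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) the image is pro-$p$, and $\bfZ_\ell^\times$ has no non-trivial pro-$p$ quotient for the remaining $\ell$. So the character is unramified everywhere. In (ii) the class is an element of $\bfQ^\times\otimes\bfF'$ all of whose valuations vanish.

The $\chi^{-1}$-part of the $p$-class group of $\bfQ(\mu_p)$ is zero. This is clear for $p=3$, and for $p\geq5$ it follows from Herbrand's theorem (\cite{Wa97}, Theorem 6.17) and $B_2=1/6$. So the class in (iii) ramifies at some $\ell\ne p$. As $H^1(I_\ell,\bfF'(-1))^{D_\ell}=\bfF'(-2)^{D_\ell}$, we get $\ell^2\equiv1\pmod p$.

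The same formula shows that classes in $H^1(G_\Sigma,E(-1))$ are unramified away from $p$. The global and local groups $H^1(\,\cdot\,,\Oo(-1))$ are torsion-free. Hence a non-zero element of the kernel in (iv), suitably scaled and reduced, would contradict (iii). Finally $H^1(D_p,E(-1))$ is a line, and the global Euler characteristic formula gives $\dim H^1-\dim H^2=1$. This proves (iv).
\end{proof}

\begin{lemma}\label{limit}
Let $X$ be an $\Oo$-lattice with an action of $G_\Sigma$ such that $(X/\varpi)^{G_\Sigma}=0$, and let $X\to Y$ be a $D_p$-equivariant map of lattices. Suppose that for infinitely many $n$ there are a finite extension $\Oo'$ of $\Oo$, with residue field $\bfF'$, and a class in
\[
\ker\big(H^1(G_\Sigma,X\otimes\Oo'/p^n)\to H^1(D_p,Y\otimes\Oo'/p^n)\big)
\]
with non-zero image in $H^1(G_\Sigma,X\otimes\bfF')$. Then the map $H^1(G_\Sigma,X\otimes E)\to H^1(D_p,Y\otimes E)$ is not injective.
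\end{lemma}

\begin{proof}
The class is non-zero modulo $\varpi$. Taking a suitable coordinate in an $\Oo$-basis of $\Oo'$, we may assume that $\Oo'=\Oo$. The classes with the stated properties then form an inverse system of non-empty finite sets. An element of the limit is a non-zero class in the torsion-free module $H^1(G_\Sigma,X)$ which dies in $H^1(D_p,Y)$.
\end{proof}

\section{Irreducibility}\label{Irreducibility}

\subsection{Main assumptions}
Let $\mS$ be an infinite set of integers $k>2$ with $k\equiv2\pmod{p-1}$ which tend to 2 in $\bfZ_p$ as $k\to\infty$.

\begin{definition}\label{adm}
For $k\in\mS$ let $E_k/E$ be a finite extension with ring of integers $\Oo_k$, and let $\sigma_k:G_\Sigma\to\GL_4(E_k)$ be a continuous representation. The sequence $(\sigma_k)$ is \emph{$\Sigma$-admissible} if $\tr\sigma_k$ converges uniformly to a function $T:G_\Sigma\to\Oo$ and for every $k$:
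\begin{enumerate}
\item $\sigma_k$ is absolutely irreducible;
\item $\sigma_k^\vee\cong\sigma_k(3-2k)$;
\item $\ov{\sigma}_k^{\rm ss}\cong1\oplus\rho\oplus\chi$;
\item $\sigma_k|_{D_p}$ is crystalline with Hodge-Tate weights $2k-3,k-1,k-2,0$, and
\[
\sigma_k|_{D_p}\cong\bmat\phi_{\beta_k}^{-1}\epsilon^{2k-3}&*&*\\&\gamma_k&*\\&&\phi_{\beta_k}\emat
\]
with $\gamma_k$ two-dimensional and $\ov{\phi}_{\beta_k}\neq1$;
\item $\sigma_k|_{I_\ell}$ is unipotent for all $\ell\equiv1\pmod p$.
\end{enumerate}
The sequence is \emph{minimal at} $\ell\neq p$ if every $\sigma_k|_{I_\ell}$ is unipotent and the $I_\ell$-invariants have the same codimension in $\sigma_k$ as in $\rho$. It is \emph{minimal} if this holds for all $\ell\neq p$.
\end{definition}

The sequences of \cite{BK21} are $\Sigma$-admissible with $\Sigma=\{\ell\mid Np\}$. They are moreover assumed there to lie in a refined rigid analytic family satisfying a finite slope condition. We will not need this.

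\begin{lemma}\label{Borel}
The representation $\gamma_k(2-k)$ comes from a $p$-divisible group over $\bfZ_p$, and $\sigma_k|_{D_p}$ is upper-triangular with diagonal characters reducing, in this order, to
\begin{equation}\label{order}
\eta^{-1}\chi,\quad\chi,\quad1,\quad\eta .
\end{equation}
\end{lemma}

\begin{proof}
The four characters \eqref{order} are distinct and are the constituents of $\ov{\sigma}_k|_{D_p}$. By (4) we have $\ov{\phi}_{\beta_k}=\eta$, so the constituents of $\ov{\gamma}_k$ are $\chi$ and $1$. The twist $\gamma_k(2-k)$ has the same reduction and is crystalline with weights $0,1$. It therefore comes from a $p$-divisible group with $\Oo_k$-action (\cite{Ki06}, Corollary 2.2.6). As $p>2$, finite flat models over $\bfZ_p$ are unique (\cite{Ra74}, Corollaire 3.3.6), so the constituent 1 comes from an \'etale subquotient of the $p$-torsion. The $p$-divisible group is thus not connected. Its \'etale quotient gives an unramified quotient of $\gamma_k(2-k)$, which is one-dimensional and reduces to 1 because $\chi$ is ramified.
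\end{proof}

\begin{cor}\label{local}
Let $\Lambda$ be a $G_\Sigma$-stable lattice in $\sigma_k$ and let $\fa\subset\Oo_k$ be a non-zero proper ideal.
\begin{enumerate}[(i)]
\item Let $0\to M'\to M\to M''\to0$ be an exact sequence of $\Oo_k[D_p]$-modules with $M$ a subquotient of $\Lambda/\fa\Lambda$. If all constituents of $M''$ precede all constituents of $M'$ in \eqref{order}, then the sequence splits.
\item Let $M\subset\Lambda/\fa\Lambda$ be a $D_p$-submodule all of whose constituents are $\chi$ or $1$. If $\epsilon^{k-2}\equiv1\pmod\fa$, then $M$ is finite flat.
\item Suppose that $\fa$ is maximal and that $M\subset\Lambda/\fa\Lambda$ is a $G_\Sigma$-submodule with quotient $\rho$. If the sequence is minimal at $\ell$, then $M$ is unramified at $\ell$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\Lambda_1\subset\dots\subset\Lambda_4=\Lambda$ be the saturated flag given by Lemma \ref{Borel}. In (i), one step of the induced filtration on $M$ meets $M'$ trivially and maps onto $M''$. In (ii), $M$ embeds in $(\Lambda_3/\Lambda_1)\otimes\Oo_k/\fa$, which is a quotient of a lattice in $\gamma_k(2-k)$. For (iii), note that the codimension of the $I_\ell$-invariants does not increase under reduction and is superadditive in short exact sequences.
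\end{proof}

\subsection{Possible splitting types of $T$}
Let $\sigma_2$ be the semi-simple representation with trace $T$ (\cite{Ta91}, Theorem 1). We take $E$ so large that its constituents are defined over $E$ and absolutely irreducible. Characteristic polynomials converge along with traces, so $\ov{\sigma}_2^{\rm ss}\cong1\oplus\rho\oplus\chi$.

\begin{prop}\label{types}
If $T$ is reducible, then there is $g\in\mN_\Sigma$ such that either
\begin{enumerate}[(i)]
\item $\sigma_2\cong1\oplus\rho_g\oplus\epsilon$ \textup{(Saito-Kurokawa type)}, or
\item $\sigma_2\cong\rho_g\oplus\tau$ with $\tau$ irreducible, $\det\tau=\epsilon$ and $\ov{\tau}^{\rm ss}\cong1\oplus\chi$ \textup{(Yoshida type)}.
\end{enumerate}
If the sequence is minimal, then the level of $g$ divides $Np$.
\end{prop}

\begin{proof}
By Lemma \ref{Borel} we have $T|_{I_p}=2\epsilon+2$, and by (5) $\sigma_2|_{I_\ell}$ is unipotent for $\ell\equiv1\pmod p$. Let $\tau$ be a constituent of $\sigma_2$ whose reduction contains exactly $j$ of the two summands $\rho,\chi$. Then $\epsilon$ occurs $j$ times in $\tau|_{I_p}$, and $\det\tau=\epsilon^j$ by Lemma \ref{chars}(i). So a one-dimensional constituent is $1$ or $\epsilon$. Since $\sigma_2^\vee(1)\cong\sigma_2$, both occur if one does. This leaves the two shapes in the statement.

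Let $\tilde\rho$ be the constituent lifting $\rho$. Its restriction to $I_p$ has constituents $\epsilon$ and 1, and has no invariants because $\rho|_{I_p}$ has none. So $\tilde\rho|_{D_p}$ has an unramified quotient, and $\tilde\rho\cong\rho_g$ by Theorem \ref{mod}. It is semi-stable at $p$, and tame at $\ell\ne p$ because $\tilde\rho(I_\ell)$ is pro-$p$. Hence the conductor exponent at $\ell$ is at most 2, and at most 1 where inertia acts unipotently. This gives both claims on the level, since a minimal sequence is unramified outside $Np$.
\end{proof}

The next two theorems are our main result. They are proved in sections \ref{SKsec} and \ref{Csec} respectively.

\begin{thm}\label{SK}
Let $(\sigma_k)$ be a $\Sigma$-admissible sequence with limit $T=1+\tr\rho_g+\epsilon$. Then $\Sel(V_g(-1))\neq0$, and hence $L_p(g,2)=0$. If the sequence is minimal, then in addition $\Sel(V_g)\neq0$, and hence $L(g,1)=0$.

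In particular, if $L_p(g,2)\neq0$ for all $g\in\mN_\Sigma$, then no $\Sigma$-admissible sequence has a limit of Saito-Kurokawa type.
\end{thm}

\begin{thm}\label{converse}
Let $g\in\mN$ and suppose that $\Sel(V_g(-1))\neq0$. Then there are a finite set $\Sigma$ and a $\Sigma$-admissible sequence $(\sigma_k)$, indexed by all large $k\in\mS$, with limit $1+\tr\rho_g+\epsilon$. Each $\sigma_k$ is symplectic with multiplier $\epsilon^{2k-3}$.
\end{thm}

For the other splitting type we prove the following in section \ref{Ysec}. It replaces Proposition 6.1 of \cite{BK21}, where $\sigma_2$ is assumed to be Borel-ordinary, crystalline or classical, by a statement with no assumption on $\sigma_2$.

\begin{thm}\label{Y}
Let $(\sigma_k)$ be a $\Sigma$-admissible sequence with limit $\rho_g\oplus\tau$ of Yoshida type. Then:
\begin{enumerate}[(i)]
\item the sequence fails to be minimal at some $\ell\equiv\pm1\pmod p$;
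\item $\tau\cong\rho_h$ for a newform $h$ of weight 2 and level dividing $N_\Sigma^2$;
\item $\Sel(V_g\otimes V_h^\vee)\neq0$.
\end{enumerate}
\end{thm}

Proposition \ref{types} and Theorems \ref{SK} and \ref{Y}(i) immediately give:

\begin{cor}\label{irr}
The limit of a $\Sigma$-admissible sequence is irreducible in each of the following cases.
\begin{enumerate}[(I)]
\item The sequence is minimal, and every $g\in\mN$ of level dividing $Np$ satisfies $L(g,1)\neq0$ or $L_p(g,2)\neq0$.
\item The sequence is minimal at those $\ell\in\Sigma$ (if any) with $\ell\equiv\pm1\pmod p$, and $L_p(g,2)\neq0$ for all $g\in\mN_\Sigma$.
\end{enumerate}
\end{cor}

\begin{rem}
The set $\Sigma$ in Theorem \ref{converse} contains auxiliary primes. We do not prove a converse for a prescribed $\Sigma$, nor a converse to Theorem \ref{Y}, and we do not claim that the $\sigma_k$ we construct are modular. To replace $\Sel(V_g(-1))\neq0$ by $L_p(g,2)=0$ in Theorem \ref{converse} one would need the divisibility opposite to Kato's on the relevant branch of the Main Conjecture.
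\end{rem}

\section{Siegel modular forms and the paramodular case}\label{Siegel}

This section is not used in the proofs. Suppose that the members of an admissible sequence are attached to Siegel eigenforms of weight $k$ and paramodular level $N$. For $\ell\mid N$ the local parameter has monodromy of rank at most one (see the tables in Appendix A of \cite{RS07}). By local-global compatibility \cite{Mo14} the sequence is then minimal, and Corollary \ref{irr}(I) applies, with no congruence condition on the primes dividing $N$.

If $g$ has a holomorphic Saito-Kurokawa lift of paramodular level, then $L(g,1)=0$. For this reason section 4.2 of \cite{BK21} turns to lifts of congruence level, or to generic lifts. By Corollary \ref{irr} that detour is not needed for the irreducibility of the limit. One only has to check that $L_p(g,2)\ne0$ for the finitely many $g\in\mN$ of level dividing $Np$ whose central value vanishes.

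That the weights are parallel is essential to Lemma \ref{Borel}. The lemma does not apply to the points of non-parallel weight in the families of \cite{SU06} and \cite{BB22}, where it is the central Selmer group which appears.

\section{Ruling out Saito-Kurokawa type}\label{SKsec}

We first choose coordinates, for an arbitrary admissible sequence. Fix integers $n_k\to\infty$ with $\tr\sigma_k\equiv T\pmod{p^{n_k}}$. All $\sigma_k$ with $k\in\mS\cup\{2\}$ factor through the largest quotient $\Gamma$ of $G_\Sigma$ in which the image of $\ker\rho$ is pro-$p$. The representation $1\oplus\rho\oplus\chi$ maps the semiperfect ring $\Oo[[\Gamma]]$ onto $\bfF\times M_2(\bfF)\times\bfF$, and we lift the matrix units of this algebra to a system of matrix units
\[
e_{11};\quad e_{22},\ e_{23},\ e_{32},\ e_{33};\quad e_{44}
\]
in $\Oo[[\Gamma]]$. The $\sigma_k(e_{aa})$ are orthogonal idempotents of rank one. So there is a basis in which each $\sigma_k(e_{ab})$ is the corresponding elementary matrix. We group it into three \emph{blocks} $\{1\}$, $\{2,3\}$, $\{4\}$, each of which may still be rescaled, and write $\sigma_k=(A^k_{ij})_{1\le i,j\le3}$. If $a,a'$ lie in one block and $c,c'$ lie in one block, then
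\begin{equation}\label{traces}
\sigma_k(x)_{aa'}=\tr\sigma_k(xe_{a'a}),\qquad \sigma_k(x)_{ac}\,\sigma_k(y)_{c'a'}=\tr\sigma_k(xe_{cc'}ye_{a'a}).
\end{equation}
These quantities are therefore integral, and congruent modulo $p^{n_k}$ to those of $\sigma_2$.

For $k\in\mS$ let $d_{ij}$ be the least valuation of an entry of $A^k_{ij}(x)$ for $x\in\Oo[[\Gamma]]$, where $p$ has valuation 1. It is finite, since otherwise block $j$ would generate a proper subrepresentation. Multiplying by matrix units we see that
\begin{equation}\label{triangle}
d_{il}\leq d_{ij}+d_{jl}.
\end{equation}

In the rest of this section $\sigma_2=\rho_1\oplus\rho_2\oplus\rho_3$ with $(\rho_1,\rho_2,\rho_3)=(1,\rho_g,\epsilon)$. Let $\Lambda_g\subset V_g$ be the lattice given by the above basis, and $\Lambda_g^+=\Lambda_g\cap V_g^+$.

\begin{lemma}\label{lattice}
Let $i\in\{1,2,3\}$ and $1\le n\leq n_k/2$. There are an ordering $j,l$ of the other two indices and a stable lattice on which
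\[
\sigma_k\equiv\bmat\rho_i&*&*\\&\rho_j&*\\&&\rho_l\emat\pmod{p^n},
\]
such that the resulting extension of $\rho_j$ by $\rho_i$ is residually non-split.
\end{lemma}

\begin{proof}
By \eqref{traces} we have $A^k_{aa}\equiv\rho_a\pmod{p^{n_k}}$ and $d_{ab}+d_{ba}\geq n_k$ for $a\neq b$. Rescale the two other blocks so that $d_{ij}=d_{il}=0$. Then $d_{ji},d_{li}\geq n_k$, and $d_{jl},d_{lj}\geq0$ by \eqref{triangle}. One of the last two numbers is at least $n_k/2$, and we choose the ordering so that it is $d_{lj}$. This gives the triangular form. A residual splitting of the extension would be compatible with the idempotents, so block $j$ would be residually stable. This contradicts $d_{ij}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SK}]
For each $n$ choose $k$ with $n_k\geq2n$ and apply Lemma \ref{lattice} with $i=1$. We obtain a residually non-split extension $M$ of $\rho_j$ by the trivial character over $\Oo_k/p^n$. Suppose that $j=3$ for infinitely many $n$. For those $n$ the extension splits over $D_p$ by Corollary \ref{local}(i). Lemma \ref{limit} with $X=Y=\Oo(-1)$ then contradicts Lemma \ref{chars}(iv). So $j=2$ for all large $n$. By Corollary \ref{local}(i) the pull-back of $M$ to $\Lambda_g^+\otimes\Oo_k/p^n$ splits over $D_p$. Lemma \ref{limit} with $X=\Lambda_g^\vee$ and $Y=(\Lambda_g^+)^\vee$ gives $\Sel(V_g(-1))\neq0$.

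Now suppose that the sequence is minimal, and take $i=3$. If $j=1$, the reduction of $M$ is a non-split extension of 1 by $\chi$. It is finite flat at $p$ and unramified elsewhere by Corollary \ref{local}(ii) and (iii), contrary to Lemma \ref{chars}(ii). So $j=2$. Again the pull-back to $\Lambda_g^+\otimes\Oo_k/p^n$ splits over $D_p$, and Lemma \ref{limit} with $X=\Lambda_g^\vee(1)$ and $Y=(\Lambda_g^+)^\vee(1)$ gives $\Sel(V_g)\neq0$. The assertions on $L$-values follow from Theorem \ref{Kato} and Proposition \ref{types}.
\end{proof}

\section{Ruling out Yoshida type}\label{Ysec}

\begin{proof}[Proof of Theorem \ref{Y}]
We use the coordinates of section \ref{SKsec}. The representation $\tau$ occupies blocks 1 and 3 of $\sigma_2$, and neither $A^2_{13}$ nor $A^2_{31}$ vanishes identically. Rescale so that $A^2_{13}$ is integral and $A^2_{13}(x_0)=1$ for some $x_0\in\Gamma$. By \eqref{traces}, $A_{31}^2$ takes values in $\varpi\Oo$. We have thus chosen a lattice $\Lambda_\tau$ whose reduction is a non-split extension of $\chi$ by 1.

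Choose $y_0$ with $A^2_{31}(y_0)\neq0$. By \eqref{traces} the products $A^k_{13}(x)A^k_{31}(y)$ converge uniformly to $A^2_{13}(x)A^2_{31}(y)$. So for large $k$ we may rescale to get $A^k_{13}(x_0)=1$. Taking $x=x_0$ shows that $A^k_{31}\to A^2_{31}$, and then taking $y=y_0$ shows that $A^k_{13}\to A^2_{13}$, both uniformly. In particular $0\le d_{13},d_{31}\leq C$ for a constant $C$ and all large $k$.

Rescale block 2 so that $\min(d_{12},d_{32})=0$. Since $d_{i2}+d_{2i}\geq n_k$ for $i=1,3$, one of $d_{21},d_{23}$ is at least $n_k$. By \eqref{triangle} both are at least $n_k-C$. Hence for each $n$ and all large $k$ we have a stable lattice $\Lambda$ in $\sigma_k$ and an exact sequence
\[
0\to\Lambda_\tau\otimes\Oo_k/p^n\to\Lambda/p^n\to\Lambda_g\otimes\Oo_k/p^n\to0,
\]
which is residually non-split as in Lemma \ref{lattice}.

By Corollary \ref{local}(i) the reduction of $\Lambda_\tau$ splits over $D_p$. By Lemma \ref{chars}(iii) it ramifies at some $\ell\equiv\pm1\pmod p$, and Corollary \ref{local}(iii) gives (i).

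By Corollary \ref{local}(ii), $\Lambda_\tau/p^n$ is finite flat for all $n$. So $\tau|_{D_p}$ comes from a $p$-divisible group (\cite{Ra74}, Proposition 2.3.1), and it has an unramified quotient as in Lemma \ref{Borel}. By the theorem of Skinner and Wiles \cite{SW99}, an irreducible finitely ramified $\tau$ with this property, with determinant $\epsilon$ and with reduction $1\oplus\chi$ is modular of weight 2. It is crystalline at $p$ and tame elsewhere, which gives (ii).

Finally the pull-back of the sequence to $\Lambda_g^+\otimes\Oo_k/p^n$ splits over $D_p$. Lemma \ref{limit} with $X=\Lambda_g^\vee\otimes\Lambda_\tau$ and $Y=(\Lambda_g^+)^\vee\otimes\Lambda_\tau$ gives (iii), because $V_g^\vee\otimes V_h\cong V_g\otimes V_h^\vee$.
\end{proof}

\section{Constructing limits of Saito-Kurokawa type}\label{Csec}

In this section we prove Theorem \ref{converse}. Write $V=V_g$ and $s=\dim\Sel(V(-1))\geq1$. Let $\Sigma_0$ consist of $p$ and the primes dividing the level of $g$. We use two further known results.
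\begin{itemize}
\item By Bogomolov's theorem on homotheties \cite{Bo80}, some $\zeta\in G_{\bfQ}$ acts on $V$ by a scalar $\lambda\in\bfZ_p^\times$ of infinite order.
\item Every finitely ramified first order deformation of $\rho_g$ which has determinant $\epsilon$ and is semi-stable at $p$ is trivial. Indeed, $g$ has no complex multiplication, so $H^1_f(\bfQ,\ad^0V)=0$ by \cite{NT23}. The local groups $H^1_f$ and $H^1_g$ of $\ad^0V$ agree at all primes, because the local components of $g$ are generic.
\end{itemize}
Representations and cochains with values in an $E$-vector space of infinite dimension are always required to be continuous with values in a subspace of finite dimension.

\subsection{A family of reducible representations}
Let $W=Eu\oplus V\oplus Ew$. Extend a symplectic form on $V$ to $W$ by making $u,w$ orthogonal to $V$, with $\langle u,w\rangle=1$. Then $\sigma_0=\diag(1,\rho_g,\epsilon)$ has multiplier $\epsilon$. Put $\fg=\mathfrak{sp}(W)$. For $v\in V$ define $X_v,Z\in\fg$ by
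\[
X_vw=v,\quad X_vv'=\langle v,v'\rangle u\ \ (v'\in V),\quad X_vu=0,\qquad Zw=u,\quad Z(u^\perp)=0 .
\]
Then $X_vX_{v'}=\langle v,v'\rangle Z$.

Choose cocycles $b_0,\dots,b_{s-1}$ representing a basis of $\Sel(V(-1))$, with $b_i(D_p)\subset V^+$. Put $S=E[x_1,\dots,x_{s-1}]$ and $b=b_0+\sum x_ib_i$. The formula
\begin{equation}\label{family}
\bsig(\gamma)=(1+X_{b(\gamma)}+z(\gamma)Z)\,\sigma_0(\gamma)
\end{equation}
defines a homomorphism $G_{\Sigma_0}\to\GSp(W\otimes S)$ exactly when the coboundary of $-z:G_{\Sigma_0}\to S(-1)$ is the 2-cocycle $\langle b(\gamma),\gamma b(\delta)\rangle$. This cocycle vanishes on $D_p\times D_p$, as $V^+$ is isotropic. By Lemma \ref{chars}(iv) there is such a $z$ with $z|_{D_p}=0$, and we fix it.

A \emph{point} is a closed point $x$ of $\Spec S$, and we extend scalars so that it is $E$-rational. We write $W_x$, $\fg_x$ for the specializations at $x$. For an $S$-module $I$ we write $\fg_I$ for $\fg\otimes_EI$ with the adjoint action of $\bsig$. The pairing $(X,yy')\mapsto\langle Xy,y'\rangle$ identifies the Tate dual $\fg^*$ with $\Sym^2W\cong\fg(1)$.

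Give $u$, $V$, $w$ the degrees $0,1,2$. Let $M$ be $W$ or $\fg^*$. The elements of degree at most $j$ span a Galois stable subspace $\Fil_j$ of $M$, and $\zeta$ acts on $\gr_j$ by $\lambda^j$. The line $\Fil_0$ is spanned by the invariant vector $m_0=u$, respectively $m_0=u^2$. Put $K_0=\ker\rho_g$ and $K=\ker\bsig$, both taken in $G_{\bfQ}$.

\begin{lemma}\label{group}
Let $x$ be a point and let $M$ be $W_x$ or $\fg_x^*$.
\begin{enumerate}[(i)]
\item The vectors $(b_0(\delta),\dots,b_{s-1}(\delta))$ with $\delta\in K_0$ span $V^s$.
\item If a stable subspace of $M$ meets $\Fil_j\setminus\Fil_{j-1}$ with $j\geq1$, then it meets $\Fil_{j-1}\setminus\Fil_{j-2}$. In particular every non-zero stable subspace contains $m_0$, the space $\fg_x$ has no invariants, and the only proper non-zero stable subspaces of $W_x$ are $Eu$ and $u^\perp$.
\item If $c:G_\Sigma\to M$ is a cocycle with $c(K)\subset\Fil_0$, then its class is a multiple of $\log\epsilon\cdot m_0$.
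\end{enumerate}
\end{lemma}

\begin{proof}
The image of $\zeta$ is central in $G_{\bfQ}/K_0$. So this group has no cohomology with values in $V(-1)$ or in $\gr_j$ for $j\geq1$. The span in (i) is a subrepresentation of $V(-1)^s$. If it were proper, a non-trivial combination of the $b_i$ would vanish on $K_0$, and hence be a coboundary. This proves (i).

For $\delta\in K_0$ the operator $\delta-1$ induces $X_{b(\delta)}:\gr_j\to\gr_{j-1}$, and the $b(\delta)$ span $V$ by (i). The $X_v$ generate the nilradical of the parabolic subalgebra stabilizing $Eu$. As $M$ is an irreducible $\fg$-module, the vectors killed by all $X_v$ form an irreducible module for the Levi factor, namely $Em_0$. This proves (ii).

The group $K_0/K$ has a filtration with two abelian quotients, given by $b$ and $z$, on which conjugation by $\zeta$ acts by $\lambda^{-1}$ and $\lambda^{-2}$. So it has no non-zero equivariant homomorphism to $\gr_j$ for $j\geq1$. By inflation-restriction and d\'evissage, $H^1(G_{\bfQ}/K,M/\Fil_0)=0$. Thus the class in (iii) comes from $H^1(G_\Sigma,E)=E\log\epsilon$.
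\end{proof}

Call $\gamma\in G_{\bfQ}$ \emph{regular} if it does not have the eigenvalue 1 on $\gr_j\fg^*$ for any $j\geq1$. The same then holds for $W$. This is an open condition on $\rho_g(\gamma)$. It is satisfied by $\zeta$, and by $\Frob_q$ for all $q\notin\Sigma_0$, whose eigenvalues on $\gr_j$ have absolute value $q^{j/2}$. For regular $\gamma$ let $\pi_\gamma:M\otimes S\to S$ be the unique $\gamma$-invariant linear form with $\pi_\gamma(m_0)=1$. The projector $\pi_\gamma(\cdot)m_0$ is a polynomial of bounded degree in $\gamma$, whose coefficients lie in $E$ and vary continuously. For a cocycle $c$ with values in $M\otimes S$, or in a localization or specialization of it, put $\ev_\gamma(c)=\pi_\gamma(c(\gamma))$. This depends only on the class of $c$, varies continuously with $\gamma$ in a space of finite dimension, and satisfies
\begin{equation}\label{affine}
\ev_{h\gamma}(c)=\ev_\gamma(c)+\pi_\gamma(c(h))\qquad(h\in K).
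\end{equation}
For $q\notin\Sigma_0$, the map $\ev_{\Frob_q}$ identifies $H^1_{\rm ur}(D_q,M\otimes S)$ with $S$, and likewise at each point.

\begin{lemma}\label{cheb}
Let $x$ be a point, $\Sigma\supset\Sigma_0$, and let $c_1,\dots,c_r$ be non-zero classes, each in $H^1(G_\Sigma,W_x)$ or in $H^1(G_\Sigma,\fg_x^*)$. Then there is a prime $q\notin\Sigma$ with $c_i|_{D_q}\neq0$ for all $i$.
\end{lemma}

\begin{proof}
By \eqref{affine} the function $h\mapsto\ev_{h\zeta}(c_i)$ on $K$ is a constant plus a homomorphism. If $c_i(K)\neq0$, then its span is stable and so contains $m_0$, and the homomorphism is non-zero. If $c_i(K)=0$, then by Lemma \ref{group}(iii) the constant is a non-zero multiple of $\log\lambda^2\neq0$. An additive subgroup of $E^r$ is Zariski dense in its span, so some $h$ makes all $r$ values non-zero. By Chebotarev's theorem we may take $\Frob_q$ close to $h\zeta$ in $G_\Sigma$.
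\end{proof}

\subsection{Local conditions}
Let $\kappa$ be a variable, which will stand for $k-2$. A \emph{test ring} is an $E[\kappa]$-algebra $A$ with a nilpotent ideal $\fa\ni\kappa$ and a map of $E$-algebras $S\to A/\fa$. A \emph{lift} over $A$ is a representation with values in $\GSp(W\otimes A)$ and multiplier $\epsilon$ which is congruent to $\bsig$ modulo $\fa$. A \emph{small extension} is a quotient map of test rings $A'\to A=A'/I$ with $I\subset\fa'$ and $\fa'I=0$. Its kernel $I$ is an $S$-module. We consider three conditions on a lift.
\begin{itemize}
\item[(ord)] At $p$: there is a $D_p$-stable direct summand $F\subset W\otimes A$ lifting $V^+$, on which $I_p$ acts by $\epsilon\exp(\kappa\log\epsilon)$, such that $F^\perp/F$ is crystalline (a union of finite-dimensional crystalline representations).
\item[(min)] At $\ell\neq p$: the restriction to $I_\ell$ is $\Sp(W\otimes A)$-conjugate to $\sigma_0|_{I_\ell}$.
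\item[(St)] At $\ell\notin\Sigma_0$: the restriction to $D_\ell$ is conjugate to a representation which is congruent to $\sigma_0$, preserves $V\otimes A$ and $Au\oplus Aw$, is unramified on $V\otimes A$, and acts on $Aw$ by $\epsilon$.
\end{itemize}
The summand $F$ is unique, since $\phi_\beta^{-1}\epsilon$ differs from $\epsilon$, $1$ and $\phi_\beta$.

\begin{lemma}\label{smooth}
The representation $\bsig$, with $\kappa=0$, satisfies all these conditions. Fix one of them, at a prime $\ell$. There are functorial submodules $\mL_\ell(I)\subset H^1(D_\ell,\fg_I)$ with the following properties.
\begin{enumerate}[(i)]
\item Let $A'\to A$ be a small extension. Every lift on $D_\ell$ over $A$ satisfying the condition comes from such a lift $\sigma'$ over $A'$. For a cocycle $c$, the lift $(1+c)\sigma'$ satisfies the condition if and only if $[c]\in\mL_\ell(I)$.
\item At each point, $\dim\mL_\ell-\dim H^0(D_\ell,\fg_x)$ is $4$ if $\ell=p$ and $0$ otherwise.
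\item At each point, $\log\epsilon\cdot u^2$ is not orthogonal to $\mL_p$.
\item For \textup{(St)}, an unramified class $f\in\mL_\ell$ has trivial image $fu$ in $H^1(D_\ell,W_x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Condition} (min). By \eqref{unr}, after conjugating $\bsig$ by some $1+X_v$ with $v\in V\otimes S$ we have $b|_{I_\ell}=0$, and so $b(D_\ell)\subset V^{I_\ell}\otimes S$. Then $z|_{I_\ell}$ is a $D_\ell$-equivariant homomorphism to $S(-1)$, hence zero. So $\bsig$ satisfies (min). We take $\mL_\ell=H^1_{\rm ur}$. The centralizer of $\sigma_0(I_\ell)$ in $\Sp(W)$ is smooth, as we are in characteristic zero, and $D_\ell/I_\ell$ has no $H^2$. This gives (i), and (ii) is standard.

\emph{Condition} (St). The eigenvalues of $\Frob_\ell$ on the three graded pieces of $W$ are disjoint. So $\bsig|_{D_\ell}$ is conjugate to $\sigma_0|_{D_\ell}$ by an element fixing $u$. Under $\sigma_0$ we have
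\[
\fg=\mathfrak{sl}(V)\oplus E(1)\oplus E\oplus E(-1)\oplus V\oplus V(-1).
\]
The last three summands have no cohomology, and $H^1(D_\ell,\mathfrak{sl}(V))$ is unramified. Let $\mL_\ell(I)=H^1(D_\ell,\mathfrak{sl}(V)\oplus E(1))\otimes I$. A representation as in (St) consists of an unramified lift on $V\otimes A$ with determinant $\epsilon$ and of a cocycle with values in $\fa(1)$, and both can be lifted. This gives (i). The line $H^1(D_\ell,E(1))$ contains no non-zero unramified class, and $\mathfrak{sl}(V)$ kills $u$. This gives (ii) and (iv).

\emph{Condition} (ord). For $\bsig$ take $F=V^+\otimes S$. It is stable because $b(D_p)\subset F$, and $F^\perp/F=(1\oplus\epsilon)\otimes S$ because $z|_{D_p}=0$. Let $\fp\subset\fg$ be the stabilizer of $V^+$, with nilradical $\fn$ and Levi quotient $\fl$. As $D_p$-modules,
\[
\fl=E\oplus\mathfrak{sl}(1\oplus\epsilon),\qquad \fn\cong F^\perp\otimes\phi_\beta^{-1},\qquad H^0(D_p,\fg/\fp)=0 .
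\]
In particular $H^1(D_p,\fp_I)$ injects into $H^1(D_p,\fg_I)$. Let $\mL_p(I)\subset H^1(D_p,\fp_I)$ be the preimage of $H^1_f(D_p,\fl)\otimes I$.

We claim that the connecting map
\begin{equation}\label{conn}
H^1_{\rm ur}(D_p,E)\otimes I\to H^2(D_p,\fn_I)
\end{equation}
coming from the first summand of $\fl$ is onto. As $H^2$ is right exact, it is enough by Nakayama's lemma to check this at a point $x$. The constituents of $\fn_x$ are $\epsilon\phi_\beta^{-2}$, $\epsilon\phi_\beta^{-1}$ and $\phi_\beta^{-1}$. By local duality the target is zero unless $\beta=-1$ and $F$ is a direct summand of the $D_p$-module $F^\perp$. In that case $b|_{D_p}$ is a coboundary at $x$ and $W_x|_{D_p}\cong\sigma_0|_{D_p}$. The map \eqref{conn} is then, up to a non-zero factor, the cup product with the class of $V$ in $H^1(D_p,E(1))$. This is non-zero, because $V$ is not crystalline when $\beta=-1$. The claim follows.

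Given a lift over $A$, conjugate it so that $F=V^+\otimes A$. The representation $F^\perp/F$ is congruent to $1\oplus\epsilon$, so it is defined over an Artinian local subalgebra of $A$. Crystalline deformation functors are formally smooth in characteristic zero (\cite{Ki08}, Theorem 3.3.8). So it has crystalline lifts to $A'$ of determinant $\epsilon$, and they differ by the cocycles with class in $H^1_f$. Choose one, and lift the character of $F$ with the prescribed restriction to $I_p$. The obstruction to a lift with this Levi component lies in $H^2(D_p,\fn_I)$. By the claim we can remove it by an unramified change of the character. Together with the uniqueness of $F$ this proves (i).

The exact sequence
\[
0\to H^0(\fp_x)\to H^0(\fl)\to H^1(\fn_x)\to\mL_p\to H^1_f(\fl)\to H^2(\fn_x)\to0
\]
and the local Euler characteristic formula show that the difference in (ii) is $\dim\fn+\dim H^1_f(\fl)-\dim H^0(\fl)=3+1$. By the claim there is a class in $\mL_p$ whose component in $E(1)\subset\fl$ is the Kummer class of $1+p$. The form $X\mapsto\langle Xu,u\rangle$ on $\fp$ picks out this component. So this class pairs with $\log\epsilon\cdot u^2$ to give $\pm\log(1+p)\neq0$, which is (iii).
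\end{proof}

\subsection{Auxiliary primes}
A \emph{type} $\mD$ consists of finite sets $\Sigma\supset\Sigma_0$ and $Q\subset\Sigma\setminus\Sigma_0$. A lift is of type $\mD$ if it factors through $G_\Sigma$ and satisfies (ord) at $p$, (St) at the primes in $Q$, and (min) at the other primes of $\Sigma$. Let $H^1_{\mD}(\fg_x)$ and $H^1_{\mD^\perp}(\fg_x^*)$ be the Selmer group and the dual Selmer group defined by the $\mL_\ell$. They depend only on $Q$. The invariants of complex conjugation in $\fg_x$ have dimension 4. So the Greenberg-Wiles formula, with Lemmas \ref{group}(ii) and \ref{smooth}(ii), gives
\begin{equation}\label{GW}
\dim H^1_{\mD^\perp}(\fg_x^*)=\dim H^1_{\mD}(\fg_x)+1 .
\end{equation}

\begin{lemma}\label{type}
Let $x$ be a point. The classes of $(\partial\bsig/\partial x_i)\bsig^{-1}$, for $1\le i\le s-1$, are linearly independent in $H^1_{\mD}(\fg_x)$ for every type. There is a type for which they form a basis and for which $H^1(G_\Sigma,\fg_x^*)\to\bigoplus_{\ell\in\Sigma}H^1(D_\ell,\fg_x^*)$ is injective.
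\end{lemma}

\begin{proof}
Suppose that the first order deformation of $W_x$ in a direction $(a_i)$ is trivial. A trivialization respects the filtration and acts by scalars on the graded pieces. So the class of $\sum_{i\geq1}a_ib_i$ is a multiple of that of $b_0+\sum x_ib_i$, and all $a_i$ vanish.

Choose $\mD$ with $\dim H^1_{\mD}(\fg_x)$ minimal. We claim that $fu=0$ in $H^1(G_\Sigma,W_x)$ for all $f\in H^1_{\mD}(\fg_x)$. Suppose that $fu\ne0$. By \eqref{GW} there is a non-zero $\psi\in H^1_{\mD^\perp}(\fg_x^*)$, and by Lemma \ref{cheb} there is $q\notin\Sigma$ at which both $fu$ and $\psi$ are non-zero. Add $q$ to $\Sigma$ and $Q$ to form $\mD'$. By reciprocity a class in $H^1_{\mD'}(\fg_x)$ is orthogonal at $q$ to $\psi$, which spans $H^1_{\rm ur}(D_q,\fg_x^*)$. So it is unramified at $q$, and $H^1_{\mD'}(\fg_x)\subset H^1_{\mD}(\fg_x)$. By Lemma \ref{smooth}(iv) the smaller group does not contain $f$. This contradicts minimality.

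Now let $\sigma'$ be a lift of $W_x$ of type $\mD$ over $E[t]/t^2$, with $\kappa=0$. We conjugate it several times by elements congruent to 1. The map $\fg\to W$, $X\mapsto Xu$, is onto, so by the claim we may assume that $\sigma'$ fixes $u$. Then
\[
\sigma'=(1+X_{b'}+z'Z)\diag(1,\rho',\epsilon).
\]
The summand $F$ lies in $u^\perp$, because $\phi_\beta^{-1}\epsilon\neq\epsilon$. Its image in $u^\perp/u$ shows that $\rho'$ is ordinary, hence semi-stable. So we may assume that $\rho'=\rho_g$. Conjugating by some $1+tX_v$ we may also assume that $F=V^+\otimes E[t]/t^2$, and then $b'(D_p)\subset F$. Thus the $t$-coefficient of $b'$ is a combination of the $b_i$ plus the coboundary of an element of $V^+$. We remove this coboundary by conjugating by $1+tX_v$ with $v\in V^+$, and we remove the coefficient of $b_0$ by conjugating by some $\diag(1+at,1,1,1-at)$.

Now $\sigma'$ differs from the specialization of \eqref{family} at a tangent vector only by a factor $1+tcZ$, where $c$ is a cocycle with values in $E(-1)$. Since $F^\perp/F$ is crystalline, $c|_{D_p}$ lies in $H^1_f(D_p,E(-1))=0$. So $c$ is a coboundary by Lemma \ref{chars}(iv). Hence our classes span $H^1_{\mD}(\fg_x)$.

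Finally, keep $Q$ and enlarge $\Sigma$ by Lemma \ref{cheb} until no non-zero class of $H^1_{\mD^\perp}(\fg_x^*)$ vanishes at all $\ell\in\Sigma$. The kernel of the localization map lies in this group, so it is zero.
\end{proof}

We now spread this out over $\Spec S$. The modules $\fg_S$, $\fg_S^*$ and $\fp_S$ are successive extensions of constant representations. So the global and local cohomology groups used above are finitely generated over $S$, vanish in degrees above 2, and are computed by complexes of free modules. By generic freeness each type has an element $0\neq\Delta_{\mD}\in S$ with the following property. After inverting $\Delta_{\mD}$, these groups, the $\mL_\ell$ and their annihilators, and the kernels and cokernels of the localization maps, are free and commute with tensor product with any module. There are countably many types and $E$ is uncountable, so some $x\in E^{s-1}$ is a zero of no $\Delta_{\mD}$. We fix the type $\mD$ which Lemma \ref{type} gives at this $x$, and \emph{from now on we replace $S$ by $S[1/\Delta_{\mD}]$}.

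The conclusions of Lemma \ref{type} then hold at every point. By \eqref{GW} the module $H^1_{\mD^\perp}(\fg_S^*)$ is free of rank $s$, and we choose cocycles $\psi_1,\dots,\psi_s$ representing a basis. Apply Poitou-Tate duality at each point. We find that for every $S$-module $I$ the group $H^2(G_\Sigma,\fg_I)$ injects into the sum of the local groups, and that the sequence
\begin{equation}\label{PT}
H^1(G_\Sigma,\fg_I)\to\bigoplus_{\ell\in\Sigma}H^1(D_\ell,\fg_I)/\mL_\ell(I)\xrightarrow{\ \Psi\ }I^s\to0
\end{equation}
is exact, where $\Psi((c_\ell))=\big(\sum_\ell\langle c_\ell,\psi_i\rangle_\ell\big)_i$.

Let $\sigma$ be a lift of type $\mD$ over $A$, and let $A'\to A$ be a small extension. By Lemma \ref{smooth}(i) and the injectivity on $H^2$, the representation $\sigma$ has a lift $\sigma'$ on $G_\Sigma$ over $A'$. At $\ell\in\Sigma$ write $\sigma'=(1+c_\ell)\sigma_\ell'$ with $\sigma_\ell'$ satisfying the local condition, and put
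\[
\ob(\sigma)=\Psi((c_\ell))\in I^s .
\]
By \eqref{PT} this is independent of the choices and functorial. It vanishes if and only if $\sigma$ has a lift of type $\mD$ over $A'$.

For regular $\gamma$ put $U_\gamma=(\ev_\gamma(\psi_i))_i\in S^s$, and for $q\notin\Sigma$ put $U_q=U_{\Frob_q}$. A lift is of type $\mD^q$ if it factors through $G_{\Sigma\cup\{q\}}$ and satisfies the conditions of $\mD$ at the primes of $\Sigma$. Nothing is required at $q$.

\begin{lemma}\label{relax}
Let $q\notin\Sigma$.
\begin{enumerate}[(i)]
\item If $\sigma$ as above has a lift of type $\mD^q$ over $A'$, then $\ob(\sigma)\in I\cdot U_q$.
\item Let $x$ be a point with $U_q(x)\neq0$. For small extensions of Artinian local rings at $x$ with $I$ killed by the maximal ideal, the converse of \textup{(i)} holds.
\item For such $x$, the deformations of $W_x$ of type $\mD^q$ to Artinian local $E[[\kappa]]$-algebras are pro-represented by a ring $R$ with relative tangent space $H^1_{\mD}(\fg_x)$. The kernel of any surjection $E[[\kappa]][[y_1,\dots,y_{s-1}]]\to R$ is generated by $s-1$ elements.
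\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi^q\in H^1_{\rm ur}(D_q,\fg_S^*)$ be the class with $\ev_{\Frob_q}(\psi^q)=1$, so that $(\psi_i|_{D_q})_i=U_q\psi^q$. If $(1-c)\sigma'$ is of type $\mD^q$, then $c|_{D_\ell}\equiv c_\ell$ modulo $\mL_\ell(I)$ for $\ell\in\Sigma$. Reciprocity gives $\ob(\sigma)=-\langle c,\psi^q\rangle_q\,U_q$, which is (i).

The ring $R$ exists by Schlessinger's criterion, since $\fg_x$ has no invariants and the three local conditions are relatively representable. As $U_q(x)\neq0$, reciprocity shows as in Lemma \ref{type} that its tangent vectors are unramified at $q$. So they form the space $H^1_{\mD}(\fg_x)$, of dimension $s-1$.

Consider any lift of $W_x$ of type $\mD^q$ and a small extension as in (ii). The obstruction to lifting it as a representation is a class $o\in H^2(G_{\Sigma\cup\{q\}},\fg_x)\otimes I$ which vanishes at all $\ell\in\Sigma$. The group $H^2(D_q,\fg_x)$ is dual to $H^0(D_q,\fg_x^*)=Eu^2$, and $u^2$ is a \emph{global} invariant. Reciprocity applied to $o\cup u^2$ therefore shows that $o$ vanishes at $q$ too. The injectivity in Lemma \ref{type} persists when $\Sigma$ is enlarged, so $o=0$ by Poitou-Tate duality. What remains is the obstruction to meeting the local conditions. It lies in $C\otimes I$, where $C$ is the cokernel of
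\[
H^1(G_{\Sigma\cup\{q\}},\fg_x)\to\bigoplus_{\ell\in\Sigma}H^1(D_\ell,\fg_x)/\mL_\ell .
\]
The space $C$ is dual to the space of dual Selmer classes vanishing at $q$, so $\Psi$ identifies it with $E^s/EU_q(x)$. This proves (ii). We also have a complete functorial obstruction theory with values in a space of dimension $s-1$. By Mazur's argument (\cite{Ma89}, section 1.6), this dimension bounds the number of relations in a minimal presentation of $R$.
\end{proof}

The next lemma selects the last auxiliary prime.

\begin{lemma}\label{last}
Let $0\neq\Theta\in S^s$. There are a prime $q\notin\Sigma$ and a point $x$ such that $U_q(x)\neq0$ and $x$ is an isolated point of the zero locus of $\Theta\wedge U_q$.
\end{lemma}

\begin{proof}
Let $\mM\subset(\fg_S^*)^s$ be the $E$-span of the vectors $\psi(h)=(\psi_i(h))_i$ with $h\in K$. It is Galois stable and of finite dimension. Put $\mU=\pi_\zeta(\mM)\subset S^s$. We first show that for every $E$-rational point $x$,
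\begin{equation}\label{jets}
\mU\to(S/\fm_x^2)^s\quad\text{is onto.}
\end{equation}

Let $\mM_1=\mM\cap(\Fil_1)^s$. For $m\in\mM_1$ write $m_i\equiv uv_i\pmod{\Fil_0}$ with $v_i\in V\otimes S$, and for $v\in V$ put $m[v]=(\langle v,v_i\rangle)_i\in S^s$. For $\delta\in K_0$ we have
\[
(\delta-1)m=\Big(m[b_0(\delta)]+\sum_jx_j\,m[b_j(\delta)]\Big)u^2 .
\]
By Lemma \ref{group}(i), $\mU$ contains $m[v]$ and $x_jm[v]$ for all $v$ and $j$. So for \eqref{jets} it suffices that the values of the $m[v]$ at $x$ span $E^s$.

Suppose instead that they are all killed by a non-zero linear form $(a_i)$. Let $\psi'=\sum a_i\psi_i(x)$, a non-zero dual Selmer class at $x$. The span $\mM'$ of $\psi'(K)$ is an equivariant image of $\mM$. Since $\Fil_1$ is the sum of the eigenspaces of $\zeta$ for 1 and $\lambda$, the space $\mM'\cap\Fil_1$ is the image of $\mM_1$. By our supposition it lies in $\Fil_0$. Lemma \ref{group}(ii) gives $\mM'\subset\Fil_0$, and Lemma \ref{group}(iii) shows that $\psi'$ is a multiple of $\log\epsilon\cdot u^2$. This contradicts Lemma \ref{smooth}(iii), and \eqref{jets} is proved.

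For $U\in S^s$ consider the $s$ equations
\begin{equation}\label{system}
U(x)=t\,\Theta(x)
\end{equation}
in the $s$ unknowns $(x,t)\in\Spec S\times\mathbf{G}_m$. Call $U$ \emph{good} if there is a solution over $\ov{\bfQ}_p$ with invertible Jacobian. The set of $y\in\mU$ for which $U_\zeta+y$ is good is the image of an \'etale morphism, so it is Zariski open. It is not empty. Indeed, choose $x$ with $\Theta(x)\neq0$. By \eqref{jets} we can arrange that $U_\zeta+y$ takes the value $\Theta(x)$ at $x$, and that its partial derivatives there complete $\Theta(x)$ to a basis of $E^s$.

The elements $\pi_\zeta(\psi(h))$ with $h\in K$ form an additive group which spans $\mU$, so they are Zariski dense in it. By \eqref{affine}, $U_{h\zeta}$ is good for some $h\in K$. By the $p$-adic implicit function theorem $U_\gamma$ is good for all $\gamma$ close to $h\zeta$ in $G_\Sigma$, and we may take $\gamma=\Frob_q$. At the resulting solution $\Theta(x)\neq0$, since it is a column of the Jacobian up to sign. So $U_q(x)=t\Theta(x)\neq0$. Near $x$ the zeros of $\Theta\wedge U_q$ correspond to the solutions of \eqref{system}, so $x$ is isolated.
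\end{proof}

\subsection{Moving the weight}

\begin{prop}\label{arc}
After enlarging $E$ there are a point $x$, a finite set $\Sigma'$, a non-zero $\kappa\in tE[[t]]$ and a lift $\sigma:G_{\Sigma'}\to\GSp(W\otimes E[[t]])$ of $W_x$ which satisfies \textup{(ord)} modulo every power of $t$.
\end{prop}

\begin{proof}
Starting from $\bsig$, we try to construct compatible lifts of type $\mD$ over the rings $S[\kappa]/\kappa^a$. If this never stops, we specialize at any point and put $t=\kappa$. Otherwise we reach a lift $\bsig_a$ over $S[\kappa]/\kappa^a$, with $a\geq1$, whose obstruction for $S[\kappa]/\kappa^{a+1}$ is $\kappa^a\Theta$ with $0\neq\Theta\in S^s$. Take $q$ and $x$ from Lemma \ref{last}, and $R$ from Lemma \ref{relax}. Let $\hat S$ be the completion of $S$ at $x$.

The lift $\bsig_a$ defines a map $R\to\hat S[\kappa]/\kappa^a$. By Lemma \ref{type} it is an isomorphism on relative tangent spaces. Lifting the coordinates of $\hat S$ to $R$, we obtain a surjection $\hat S[[\kappa]]\to R$ whose composite with this map is the natural projection. Its kernel lies in $(\kappa^a)$. By Lemma \ref{relax}(iii),
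\[
R=\hat S[[\kappa]]/(\kappa^af_1,\dots,\kappa^af_{s-1})
\]
for some $f_i\in\hat S[[\kappa]]$. Let $\fj\subset\hat S$ be the ideal generated by the $f_i|_{\kappa=0}$.

Let $\fc\subset\hat S$ be a proper open ideal. Any lift of the projection $\hat S[[\kappa]]\to(\hat S/\fc)[\kappa]/\kappa^a$ to $(\hat S/\fc)[\kappa]/\kappa^{a+1}$ changes the coordinates only by multiples of $\kappa^a$. It therefore sends $\kappa^af_i$ to $\kappa^af_i|_{\kappa=0}$. It follows that
\[
\bsig_a\bmod\fc\ \text{ has a lift of type $\mD^q$ over }(\hat S/\fc)[\kappa]/\kappa^{a+1}\quad\Longleftrightarrow\quad\fj\subset\fc .
\]
Since $\Theta(x)\in EU_q(x)$, Lemma \ref{relax}(ii) shows that such a lift exists for $\fc=\fm_x$. So $\fj$ is a proper ideal. Now take $\fc=\fj+\fm_x^n$. Lemma \ref{relax}(i) shows that the coefficients of $\Theta\wedge U_q$ lie in $\fc$ for every $n$, and hence in $\fj$. As $x$ is an isolated zero, $\hat S/\fj$ is Artinian.

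The quotient $R'=\hat S[[\kappa]]/(f_1,\dots,f_{s-1})$ of $R$ is thus non-zero. It has dimension at least one by Krull's theorem, and $R'/\kappa$ is Artinian. So $R'$ has a one-dimensional integral quotient in which $\kappa\neq0$. Its normalization is a power series ring in one variable over a finite extension of $E$, and the universal deformation gives $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Take $\sigma$ from Proposition \ref{arc}. We first descend it to a compact ring. After scaling the form on $V$ and conjugating by $\diag(p^m,1,1,p^{-m})$ with $m$ large, we may assume that $W_x$ preserves a self-dual lattice $\Oo u\oplus\Lambda_g\oplus\Oo w$. Let $R^\square$ be the universal $\GL_4$-valued lifting ring of its reduction, for the group $G_{\Sigma'}$. The completion of $R^\square[1/p]$ at $W_x$ classifies the lifts of $W_x$ to Artinian $E$-algebras (\cite{Ki09}, section 2.3). So $\sigma$ comes from a map $R^\square\to E[[t]]$. Its image $A$ is a complete Noetherian local domain. We obtain a continuous $\sigma_A:G_{\Sigma'}\to\GSp_4(A)$ with multiplier $\epsilon$, and a map $\pi:A\to\Oo$ which specializes $\sigma_A$ to $W_x$.

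Let $\ell\equiv1\pmod p$. Then $W_x|_{I_\ell}$ is unipotent, because $g\in\mN$. So $\sigma_A(I_\ell)$ is pro-$p$, and each of its elements is conjugate to its $\ell$-th power. The eigenvalues are therefore roots of unity, and the characteristic polynomial does not depend on $t$. Hence $\sigma_A|_{I_\ell}$ is unipotent.

The summand $F$ is the image of an idempotent of $\Oo[[D_p]]$ which separates $\eta^{-1}\chi$ from the other characters \eqref{order}. So it is defined and stable over $A$. By \cite{Ki08}, Theorem 2.5.5 and Corollary 2.7.7, there is a quotient of $A[1/p]$ through which a map to a finite $E$-algebra factors exactly when $F^\perp/F$ becomes crystalline with weights $0,1$. All the maps to $E[t]/t^n$ factor through it, so this quotient is $A[1/p]$ itself. The group $I_p$ acts on $F$ by $\epsilon\nu$, where $\nu$ is a character of the quotient $1+p\bfZ_p$ of $\epsilon(I_p)$. The element $\xi=\nu(1+p)-1$ lies in $\ker\pi$, and it is non-zero because $\kappa\neq0$.

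Choose a prime $\fq\subset\ker\pi$ maximal among those not containing $\xi$. The local ring of $A/\fq$ at $\ker\pi$ has dimension one. So the rigid generic fibre of $A/\fq$ is a curve on which $\xi$ has an isolated zero at $\pi$. After enlarging $E$, a small disc in its normalization gives a continuous map $A\to\Oo\langle y\rangle$ which specializes to $\pi$ at $y=0$ and sends $\xi$ to a non-zero series. By Weierstrass preparation, for all large $k\in\mS$ the equation
\[
\xi(y)=(1+p)^{k-2}-1
\]
has a solution $y_k\in\ov{\bfQ}_p$, and we may take $y_k\to0$. Let $W_k$ be the specialization at $y_k$, and put $\sigma_k=W_k(k-2)$. The matrices of $W_k$, and so those of $\sigma_k$, converge uniformly to those of $W_x$. Thus $\tr\sigma_k\to1+\tr\rho_g+\epsilon$.

Conditions (2), (3) and (5) of Definition \ref{adm} hold by construction. At $y_k$ we have $\nu=\epsilon^{k-2}$. So $\sigma_k|_{D_p}$ has the shape in (4), and its three diagonal blocks are crystalline with weights $2k-3$, then $k-1,k-2$, then $0$. If all weights of a crystalline representation $M$ are at least 2, then $H^1_f(D_p,M)=H^1(D_p,M)$, as both have dimension $\dim M$. So $\sigma_k$ is crystalline for $k\geq4$.

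It remains to prove (1). A stable subspace of $W_k\otimes\ov{\bfQ}_p$ is the image of a sum of some of the idempotents $e_{11}$, $e_{22}+e_{33}$, $e_{44}$ of section \ref{SKsec}. If a given sum has stable image for infinitely many $k$, then its image in $W_x$ is stable. By Lemma \ref{group}(ii), for large $k$ the representation $W_k$ therefore has no stable plane, and any stable line is residually trivial.

Suppose that such a $W_k$ is reducible. Passing to an orthogonal complement if necessary, we find a stable line $L$. As a $D_p$-module $L$ is the residually trivial constituent of $F^\perp/F$, which is unramified. So $L$ is trivial by Lemma \ref{chars}(i). The representation $(L^\perp/L)(k-2)$ lifts $\rho$, has determinant $\epsilon^{2k-3}$ and has the unramified quotient $\phi_{\beta_k}$ at $p$. By Theorem \ref{mod} it is $V_f$ for a newform $f$ of weight $2k-2$. The extension
\[
0\to V_f(2-k)\to W_k/L\to E_k(1)\to0
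\]
is crystalline at $p$, and its class is unramified elsewhere by \eqref{unr}. It splits by Theorem \ref{Kato}(iii). This produces a stable plane in $W_k$, a contradiction. So the $\sigma_k$ with $k$ large form a $\Sigma'$-admissible sequence.
\end{proof}

\end{document}
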